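\documentclass[11pt,letterpaper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Coisotropic deformations from straight lines]{Coisotropic deformations with fixed characteristic foliation from straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens proved that the deformations of a compact coisotropic submanifold $C$ are unobstructed once its characteristic foliation is fixed up to diffeomorphism. We give a short proof, which needs no flow beyond the one implicit in Gotay's normal form. After multiplying $C$ by a circle, every first order deformation is realized by a straight line in a suitable Gotay model. A slice of this line is the desired deformation of $C$.
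\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A closed one-form $\beta$ on a compact Lagrangian submanifold $L$ is always tangent to a path of Lagrangian submanifolds. The reason is simple: in Weinstein's local model $T^{*}L$ \cite{weinstein}, one can take the straight line $t\beta$.

For a coisotropic submanifold $C\subset(M,\omega)$ with characteristic foliation $\F$, the local model is due to Gotay \cite{gotay}. It is a neighborhood of the zero section in $T^{*}\F$, with a symplectic form that depends on a complement $G$ to $T\F$. Being coisotropic is now a non-linear condition on a section \cite{oh-park}, so straight lines usually fail. Zambon showed that a leafwise closed one-form need not be tangent to any path of coisotropic sections \cite{zambon}.

The obstructions disappear within the class $\Def_{\F}(C)$ of coisotropic submanifolds whose characteristic foliation is diffeomorphic to $\F$. The first order deformations in this class are the leafwise closed one-forms whose cohomology class is annihilated by the transverse differentiation map $d_{\nu}:H^{1}(\F)\to H^{1}(\F;N^{*}\F)$. The purpose of this note is to give a simpler proof of the following result (see Thm.~\ref{thm:main}).

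\begin{main}[Geudens {\cite[Thm.~3.5]{geudens}}]
For a compact coisotropic submanifold $C\subset(M,\omega)$, every first order deformation within $\Def_{\F}(C)$ is tangent to a smooth path in $\Def_{\F}(C)$.
\end{main}

The earlier arguments all produce the path by integrating vector fields:
\begin{itemize}
\item Ruan \cite{ruan} gave two proofs for the case in which $\F$ is a fibration. One patches symplectic flows over a cover of the leaf space. The other, suggested by Oh, uses Gotay's theorem with parameters, Moser's argument and a correcting symplectic isotopy.
\item Geudens' proof of the general case follows the second pattern, through a lemma based on work of Sch\"atz and Zambon. In \cite[Rem.~3.6]{geudens} it is cut down to a single Moser isotopy, and this is the shortest earlier proof that we know of. There one perturbs the symplectic form of the Gotay model, integrates a time-dependent vector field and inverts the resulting isotopy. The velocity of the path is then found using \cite[Lemma~3.13]{schatz-zambon} and a computation in coordinates.
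\end{itemize}

We show that the Lagrangian argument works after all, provided that the complement is chosen to fit the deformation. A first order deformation $\beta$ extends to a one-form $\wt\beta$ on $C$ with $T\F\subset\ker d\wt\beta$. If $G$ lies in $\ker\wt\beta$, then the straight line $t\beta$ does the job. The zeros of $\beta$ may prevent such a choice of $G$. We get rid of them by passing to the form $\beta+ds$ on $C\times S^{1}\subset M\times T^{*}S^{1}$, and we return to $M$ by intersecting with $\{s=0\}$.

Apart from the inverse function theorem, the only result we quote is Gotay's theorem, in the form that is already needed to set up the problem: without parameters and without a group action. Its own proof uses Moser's method, of course. Our point is that no further Moser argument, and no other flow, is required.

The two devices we combine are known in other contexts. A normal form adapted to one-forms whose differentials vanish on $T\F$ is used for stable coisotropic submanifolds by Bolle \cite{bolle} and Ginzburg \cite[\S2.1]{ginzburg}. Multiplying by $S^{1}\subset T^{*}S^{1}$ to gain a nowhere zero normal vector field is standard in displacement problems, see for instance \cite{schlenk} and \cite[Prop.~4.7]{ginzburg-shon}. We have not seen them put together to prove unobstructedness.

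\bigskip

\textbf{Overview of the paper.}

Section~\ref{sec:one} recalls the Gotay model and the deformation problem. Section~\ref{sec:two} restates the hypothesis and the conclusion of the Main Theorem without reference to a complement, so that we are free to change it. Section~\ref{sec:three} constructs the path.

\section{Background and conventions}\label{sec:one}

Throughout, $C$ is a compact coisotropic submanifold, without boundary, of a symplectic manifold $(M,\omega)$, and $\omega_{C}$ is the pullback of $\omega$ to $C$. The characteristic foliation is given by $T\F=\ker\omega_{C}=TC^{\omega}$, so its rank is the codimension of $C$. We write $\Omega^{1}(\F)=\Gamma(T^{*}\F)$. Families of maps are jointly smooth and defined for small $|t|$, and a dot denotes the derivative in $t$.

We will twice use a standard consequence of the inverse function theorem. If $f_{t}$ is a family of self-maps of a compact manifold with $f_{0}=\Id$, then for small $|t|$ the $f_{t}$ are diffeomorphisms, and their inverses form a smooth family.

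\subsection{The Gotay normal form}

Let $p:T^{*}\F\to C$ be the projection. A splitting $TC=T\F\oplus G$ determines a map $j:T^{*}\F\to T^{*}C$, namely extension by zero on $G$. Set
\[
\Omega_{G}:=p^{*}\omega_{C}+j^{*}\omega_{can},
\]
where $\omega_{can}=-d\theta_{can}$ and $\theta_{can}$ is the tautological one-form on $T^{*}C$.

\begin{thm}[Gotay \cite{gotay}]\label{thm:gotay}
For any complement $G$, there is a neighborhood $U$ of the zero section $C\subset T^{*}\F$ such that $(U,\Omega_{G})$ is symplectomorphic to a neighborhood of $C$ in $(M,\omega)$, by a map that is the identity on $C$.
\end{thm}

We call $(U,\Omega_{G})$ a \textbf{Gotay model} of $C$. Two formulas can be read off from the definition of $\Omega_{G}$. First, any one-form on $C$ pulls $\theta_{can}$ back to itself, so
\begin{equation}\label{eq:section}
\alpha^{*}\Omega_{G}=\omega_{C}-d(j(\alpha)),\qquad\alpha\in\Omega^{1}(\F).
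\end{equation}
Second, at a point $x$ of the zero section we have $T_{x}U=T_{x}C\oplus T_{x}^{*}\F$, and $\omega_{can}$ is the duality pairing between horizontal and vertical vectors. Since $T\F=\ker\omega_{C}$, this gives
\begin{equation}\label{eq:pairing}
\Omega_{G}(V,W+\xi)=\xi(V),\qquad V\in T_{x}\F,\ W\in T_{x}C,\ \xi\in T_{x}^{*}\F.
\end{equation}

\subsection{The deformation problem}

The definitions below are those of \cite[Def.~2.3, 2.11 and 3.1]{geudens}.

Let $N^{*}\F\subset T^{*}C$ be the annihilator of $T\F$. It carries the dual Bott connection
\[
(\nabla^{*}_{V}\gamma)(Y)=V(\gamma(Y))-\gamma([V,Y]),\qquad V\in\Gamma(T\F),\ \gamma\in\Gamma(N^{*}\F),\ Y\in\mathfrak{X}(C).
\]
The group $H^{1}(\F;N^{*}\F)$ consists of the closed foliated one-forms with values in $N^{*}\F$, modulo those of the form $V\mapsto\nabla^{*}_{V}\gamma$. If $\beta\in\Omega^{1}(\F)$ is leafwise closed and $\beta'\in\Omega^{1}(C)$ is any extension of it, then $d_{\nu}[\beta]\in H^{1}(\F;N^{*}\F)$ is by definition the class of $V\mapsto\iota_{V}d\beta'$.

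\begin{defi}\label{def:problem}
Fix a Gotay model $(U,\Omega_{G})$.
\begin{enumerate}[i)]
\item A family $\alpha_{t}$ of sections of $U$ with coisotropic graphs is a \textbf{smooth path in} $\Def^{U}_{\F}(C)$ if there is a family of embeddings $\Phi_{t}:C\to U$ with image $\mathrm{Graph}(\alpha_{t})$, such that
\[
p\circ\Phi_{t}:(C,\ker\omega_{C})\to(C,\ker\alpha_{t}^{*}\Omega_{G})
\]
is a foliated diffeomorphism.
\item A \textbf{first order deformation} of $C$ within $\Def_{\F}(C)$ is a leafwise closed form $\beta\in\Omega^{1}(\F)$ with $d_{\nu}[\beta]=0$.
\item Such a form is \textbf{unobstructed} if $\beta=\dot\alpha_{0}$ for a smooth path $\alpha_{t}$ in $\Def^{U}_{\F}(C)$ with $\alpha_{0}=0$.
\end{enumerate}
\end{defi}

\section{First order deformations and their prolongations}\label{sec:two}

\subsection{Extending a first order deformation}

The following fact is part of \cite[Lemma~2.12]{geudens}, where it is derived from the bigrading of the de Rham complex. It also follows directly from the definitions.

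\begin{lemma}\label{lem:extension}
Every first order deformation $\beta$ has an extension $\wt\beta\in\Omega^{1}(C)$ such that $T\F\subset\ker d\wt\beta$.
\end{lemma}
\begin{proof}
Take any extension $\beta'$. As $d_{\nu}[\beta]=0$, there is $\gamma\in\Gamma(N^{*}\F)$ with $\iota_{V}d\beta'=\nabla^{*}_{V}\gamma$ for all $V\in\Gamma(T\F)$. Since $\gamma(V)=0$, the formula for $\nabla^{*}$ reads $\nabla^{*}_{V}\gamma=\iota_{V}d\gamma$. So we can take $\wt\beta:=\beta'-\gamma$.
\end{proof}

\subsection{Prolongations}

We now express unobstructedness in terms of $(M,\omega)$ alone.

\begin{defi}\label{def:prolongation}
A \textbf{prolongation} of $\beta\in\Omega^{1}(\F)$ is a family of maps $\Phi_{t}:C\to M$, starting at the inclusion, such that for all $V\in T\F$:
\begin{enumerate}[(a)]
\item $\iota_{V}\Phi_{t}^{*}\omega=0$ for all $t$,
\item $\omega(V,\dot\Phi_{0})=\beta(V)$.
\end{enumerate}
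\end{defi}

\begin{lemma}\label{lem:criterion}
A first order deformation that has a prolongation is unobstructed in every Gotay model.
\end{lemma}
\begin{proof}
Identify a neighborhood of $C$ with the given model $(U,\Omega_{G})$. For small $|t|$, the prolongation $\Phi_{t}$ takes values in $U$ and $f_{t}:=p\circ\Phi_{t}$ is a diffeomorphism. Hence $\alpha_{t}:=\Phi_{t}\circ f_{t}^{-1}$ is a family of sections with $\alpha_{0}=0$, and $\Phi_{t}=\alpha_{t}\circ f_{t}$ is an embedding onto $C_{t}:=\mathrm{Graph}(\alpha_{t})$.

By (a), we have $d\Phi_{t}(T\F)\subset TC_{t}^{\omega}$. Both bundles have rank equal to the codimension of $C$, so they coincide. Therefore $C_{t}$ is coisotropic, and $T\F$ is the kernel of $\Phi_{t}^{*}\Omega_{G}=f_{t}^{*}(\alpha_{t}^{*}\Omega_{G})$. This shows that $\alpha_{t}$ is a smooth path in $\Def^{U}_{\F}(C)$.

Finally, $\dot\Phi_{0}=\dot f_{0}+\dot\alpha_{0}$ with $\dot f_{0}$ tangent to $C$. So \eqref{eq:pairing} and (b) give $\dot\alpha_{0}=\beta$.
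\end{proof}

\section{Unobstructedness}\label{sec:three}

We begin with the case in which a straight line suffices.

\begin{lemma}\label{lem:line}
Assume that $\beta\in\Omega^{1}(\F)$ has an extension $\wt\beta$ with $T\F\subset\ker d\wt\beta$, and that $\wt\beta$ vanishes on some complement $G$ to $T\F$. Then $\beta$ has a prolongation.
\end{lemma}
\begin{proof}
By Thm.~\ref{thm:gotay}, we may work in the Gotay model $(U,\Omega_{G})$ of this complement, for which $j(\beta)=\wt\beta$. Set $\Phi_{t}:=t\beta$, which maps $C$ into $U$ for small $|t|$. By \eqref{eq:section}, we have
\[
\Phi_{t}^{*}\Omega_{G}=\omega_{C}-t\,d\wt\beta,
\]
which implies (a). Condition (b) is \eqref{eq:pairing} with $W=0$ and $\xi=\beta$.
\end{proof}

No such complement exists if $\beta$ vanishes at a point where $\wt\beta$ does not. To gain room, we add a circle. With coordinates $(s,y)$ on $T^{*}S^{1}=S^{1}\times\R$, set
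\[
\wh M:=M\times S^{1}\times\R,\qquad\wh\omega:=\omega+ds\wedge dy,\qquad\wh C:=C\times S^{1}\times\{0\}.
\]
Then $\wh C\cong C\times S^{1}$ is compact and coisotropic in $(\wh M,\wh\omega)$, with characteristic distribution $T\wh\F=T\F\oplus\R\partial_{s}$. We omit pullbacks along projections from the notation. In particular, $\beta\in\Omega^{1}(\F)$ gives rise to a form $\beta+ds\in\Omega^{1}(\wh\F)$.

\begin{lemma}\label{lem:slice}
If $\beta+ds$ has a prolongation in $\wh M$, then $\beta$ has a prolongation in $M$.
\end{lemma}
\begin{proof}
Write the given prolongation as
\[
\Psi_{t}=(A_{t},S_{t},Y_{t}):C\times S^{1}\to M\times S^{1}\times\R,\qquad\Psi_{0}(x,s)=(x,s,0).
\]
The map $(x,s)\mapsto(x,S_{t}(x,s))$ is the identity for $t=0$, hence a diffeomorphism for small $|t|$. Let $e_{t}(x)=(x,u_{t}(x))$ be the preimage of $(x,0)$, so that $S_{t}\circ e_{t}=0$ and $u_{0}=0$. We claim that
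\[
\Phi_{t}:=A_{t}\circ e_{t}:C\to M
\]
is a prolongation of $\beta$. It starts at the inclusion, because $A_{0}(x,s)=x$.

The map $\Psi_{t}\circ e_{t}$ takes values in $\{s=0\}$, so it pulls $ds\wedge dy$ back to zero. Hence
\begin{equation}\label{eq:slice}
\Phi_{t}^{*}\omega=e_{t}^{*}(\Psi_{t}^{*}\wh\omega).
\end{equation}
For $V\in T\F$, the vector $de_{t}(V)=V+du_{t}(V)\partial_{s}$ lies in $T\wh\F\subset\ker\Psi_{t}^{*}\wh\omega$. This proves (a).

As $A_{0}$ does not depend on $s$, the chain rule gives $\dot\Phi_{0}(x)=\dot A_{0}(x,0)$. So for $V\in T_{x}\F$,
\[
\omega\big(V,\dot\Phi_{0}(x)\big)=\wh\omega\big(V,\dot\Psi_{0}(x,0)\big)=(\beta+ds)(V)=\beta(V).
\]
This proves (b).
\end{proof}

The Main Theorem now follows.

\begin{thm}\label{thm:main}
Let $C\subset(M,\omega)$ be a compact coisotropic submanifold. Every first order deformation of $C$ within $\Def_{\F}(C)$ is unobstructed, in every Gotay model of $C$.
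\end{thm}
\begin{proof}
Let $\beta$ be a first order deformation, and extend it to $\wt\beta$ as in Lemma~\ref{lem:extension}. The one-form $\wt\beta+ds$ on $\wh C$ extends $\beta+ds$, and $T\wh\F$ lies in the kernel of its differential $d\wt\beta$. Moreover, if $G$ is any complement to $T\F$, then $\wt\beta+ds$ vanishes on
\[
\wh G:=\big\{W-\wt\beta(W)\,\partial_{s}\ :\ W\in G\big\},
\]
which is a complement to $T\wh\F=T\F\oplus\R\partial_{s}$. By Lemma~\ref{lem:line}, applied to $\wh C\subset\wh M$, the form $\beta+ds$ has a prolongation. By Lemma~\ref{lem:slice}, so does $\beta$. By Lemma~\ref{lem:criterion}, $\beta$ is unobstructed.
\end{proof}

\begin{remark}
The proof also determines the presymplectic forms along the path. The straight line satisfies $\Psi_{t}^{*}\wh\omega=\omega_{C}-t\,d\wt\beta$, and $e_{t}$ is a section of $C\times S^{1}\to C$. So \eqref{eq:slice} yields
\[
\Phi_{t}^{*}\omega=\omega_{C}-t\,d\wt\beta.
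\]
This is the family of forms that is realized in \cite{geudens} by Moser's argument.
\end{remark}

\end{document}
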